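# A short construction of the homological action on sutured instanton homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang constructed an action of $H_1(M,\partial M)$ on sutured instanton homology and used it to detect split links. We give a short proof of his theorem by showing that the usual action of $H_1$ of a closure factors through $H_1(M,\partial M)$. Compatibility with surface decompositions and connected sums then requires no choice of representatives. We also obtain freeness for split links from one cobordism identity, with no connected sum formula and no model computation.

## 1. Results

Let $(M,\gamma)$ be a balanced sutured manifold. Kronheimer and Mrowka [KM] defined $SHI(M,\gamma)$ as a summand $V(Y)$ of the instanton homology of a closed manifold $Y\supset M$, called a closure. Baldwin and Sivek [BS] constructed isomorphisms $\Psi\colon V(Y)\to V(Y')$ between different closures, canonical up to scalars.

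Yang [Y] proved that $H_1(M,\partial M)$ acts on $SHI(M,\gamma)$, and that the action is well defined up to scalars. He also proved that it respects decompositions and connected sums and detects splitting of two-component links. His is the only earlier proof I know. The Heegaard Floer counterparts are due to Ni [N] and Wang [W], the latter following Lipshitz and Sarkar [LS].

We reprove all three of Yang's theorems. Let
$$\rho\colon H_1(Y)\longrightarrow H_1(Y,\,Y\setminus\operatorname{int}M)=H_1(M,\partial M)$$
be the natural map. It is Poincaré dual to the restriction $H^2(Y)\to H^2(M)$.

**Theorem 1 (the action).** *For every closure $Y$, the map $\rho$ is onto, and $\mu(z)=0$ on $V(Y)$ whenever $\rho(z)=0$. Hence*
$$X_{\rho(z)}:=\mu(z)$$
*defines an action of $\Lambda^*H_1(M,\partial M)$ on $V(Y)$. Each canonical isomorphism satisfies $\Psi X_\zeta=\pm X_\zeta\Psi$, with a sign independent of $\zeta$.*

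Since $X_\zeta^2=0$, each $\zeta$ makes $SHI(M,\gamma)$ a $\mathbb C[X]/X^2$-module. We say that $\zeta$ *acts freely* if this module is free. Equivalently, $\ker X_\zeta=\operatorname{im}X_\zeta$.

For a closed 3-manifold $Y_0$, let $Y_0(n)$ be the complement of $n$ balls, with one suture on each boundary sphere.

**Theorem 2 (decompositions and sums).**

(a) *Let $(M,\gamma)\rightsquigarrow(M',\gamma')$ be a nice surface decomposition of balanced sutured manifolds, and let $\iota_*\colon H_1(M,\partial M)\to H_1(M',\partial M')$ be the natural map. Then $SHI(M',\gamma')$, with $\zeta$ acting by $X_{\iota_*\zeta}$, is a module summand of $SHI(M,\gamma)$.*

(b) *For balanced $M_1,M_2$ and closed $Y_0$ there are module isomorphisms*
$$\begin{aligned}
SHI(M_1\sqcup M_2)&\cong SHI(M_1)\otimes SHI(M_2),\\
SHI(M_1\# Y_0)&\cong SHI(M_1)\otimes SHI(Y_0(1)),\\
SHI(M_1\# M_2)&\cong SHI(M_1)\otimes SHI(M_2)\otimes SHI(S^3(2)),
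\end{aligned}$$
*where the components of $\zeta$ act on the right by the graded Leibniz rule. The factor $SHI(S^3(2))$ is free of rank one exactly when $\zeta$ has nonzero intersection number with the summing sphere.*

**Theorem 3 (detection).**

(a) *If $\zeta\cdot\Sigma\neq0$ for some embedded sphere $\Sigma\subset\operatorname{int}M$, then $\zeta$ acts freely.*

(b) *If $(M,\gamma)$ is taut, no class acts freely.*

(c) *A two-component link $L\subset S^3$ is split if and only if a generator of $H_1(M,\partial M)\cong\mathbb Z$ acts freely on $KHI(L)=SHI(M,\gamma)$. Here $M$ is the link exterior, with two meridional sutures on each boundary torus.*

### What is new

Yang represents $\zeta$ by a balanced tangle, closes the tangle up in $Y$, and follows it through each regluing and decomposition. Our proof differs in two ways.

1. **The factorization through $\rho$ replaces the tangles.** Section 3 proves it using only the cobordisms that already define $\Psi$. After that, any lift of $\zeta$ can be used. The scalar ambiguity is also reduced to one sign.

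2. **An explicit contracting homotopy proves freeness.** The argument in [Y] uses an equivariant Künneth formula, a connected sum formula, the module structure of $I^\sharp(S^1\times S^2)$, and a lemma on tensor products of free modules. Our proof of Theorem 3 uses none of these. We prove Theorem 2(b) last, only to recover all of Yang's statements.

A closed-up tangle is a lift of $\zeta$, so our operators are Yang's. The factorization also supplies a step in his construction, which asserts that homologous tangles close up to homologous cycles. This holds only modulo $\ker\rho$. For example, if $M$ is a product and $Y=S^1\times R$, a nonseparating loop in $R_+(\gamma)$ is zero in $H_1(M,\partial M)$ but not in $H_1(Y)$.

No result of [Y] is used below.

## 2. Background

Ordinary homology has integer coefficients and Floer homology has complex coefficients. Put $J=[-1,1]$.

**Closures.** Take a connected oriented *auxiliary surface* $F$ of positive genus, and glue $\partial F\times J$ to the annuli around $\gamma$. The *preclosure* $P=M\cup(F\times J)$ has two boundary components $\bar R_\pm$, each a copy of a connected surface $R$. We require $g(R)\ge2$.

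A *closure* is $Y=P\cup(R\times J)$, together with two oriented curves:

- a nonseparating curve $\eta\subset R=R\times\{0\}$;
- a curve $\alpha\subset Y\setminus M$ that crosses $R\times J$ in one vertical arc.

These are the marked odd closures of [BS]. When convenient we absorb $R\times J$ into a collar and glue $\bar R_+$ directly to $\bar R_-$.

Let $V(Y)=I_*(Y|R)_{\alpha+\eta}$ be the generalized $(2g(R)-2,\,2)$-eigenspace of $(\mu(R),\mu(\mathrm{pt}))$, for the bundle dual to $\alpha+\eta$. As in [Y], this is our model for $SHI(M,\gamma)$.

Theorem 1 uses only the following two facts.

**(F1) Formal properties** ([D], [KM, §7]). Instanton homology for an admissible bundle is finite-dimensional and $\mathbb Z/2$-graded. Disjoint unions give graded tensor products. The operators $\mu(a)$ are linear in the homology class $a$, have the parity of $a$, and graded-commute. So for $z\in H_1(Y)$, the operator $\mu(z)$ squares to zero and preserves all generalized eigenspaces of point and surface operators.

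A connected cobordism $W$ with bundle data induces a homogeneous map $I(W)$. This map intertwines the operators of points, and those of surfaces homologous in $W$. There are also maps $I(W;z)$, linear in $z\in H_1(W)$, with
$$I(W;z)=\begin{cases}\mu(z)\,I(W)&\text{if $z$ lies in the outgoing end,}\\ \epsilon_W\, I(W)\,\mu(z)&\text{if $z$ lies in the incoming end.}\end{cases}$$
The sign $\epsilon_W$ is independent of $z$. In particular, if an incoming cycle $z$ is homologous in $W$ to an outgoing cycle $z'$, then
$$I(W)\,\mu(z)=\epsilon_W\,\mu(z')\,I(W).\tag{1}$$

**(F2) The definition of $\Psi$** ([BS, §9.3; see also §5]). The canonical maps are composites of the following isomorphisms $V(Y)\to V(Y')$ and their inverses.

- **(D)** The map of a diffeomorphism that respects $R,\alpha,\eta$ and is the identity on $M$ outside a neighbourhood of $\gamma$.

- **(H)** The map of a $(-1)$-framed 2-handle attached along a curve $a\subset R\times\{t\}$, $t\ne0$, that misses $\alpha$. Every nonseparating such curve gives an isomorphism.

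- **(T)** The map $x\mapsto I(W)(x\otimes e)$, where $W\colon Y\sqcup Z\to Y'$ is a torus excision cobordism. Here $Z$ is a surface bundle, and $e$ spans a one-dimensional generalized eigenspace of its point and fibre operators. The torus $T\subset Y\setminus M$ meets $R$ in one circle, which is nonseparating in $T$ and crosses $\eta$ once. To form $W$, cut $Y\sqcup Z$ along $T$ and a torus $T_Z\subset Z$, take the product cobordism, and glue in $T\times(\text{disc})$. In that last piece $T$ and $T_Z$ are parallel.

Between closures of equal genus only (D) and (H) are used. A map raising the genus by one is a move (T), preceded and followed by maps between closures of equal genus.

## 3. Proof of Theorem 1

The manifold
$$N=Y\setminus\operatorname{int}M=(R\times J)\cup(F\times J)$$
is connected. By the exact sequence of $(Y,N)$, the map $\rho$ is onto and its kernel is the image of $H_1(N)$. Since $F$ is connected, Mayer–Vietoris shows that $H_1(N)$ is generated by $H_1(R)$ and $\alpha$.

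**Step 1: $H_1(R)$ acts by zero.** This group is generated by nonseparating curves $a$ missing $\alpha$. Such a curve bounds the core disc in its own handle cobordism $W$ of type (H). Thus $I(W)\mu(a)=0$ by (1). Since $I(W)$ is injective on $V(Y)$, we have $\mu(a)=0$ there.

**Step 2: $\alpha$ acts by zero.** Moves (D) and (H) intertwine $\mu(\alpha)$ up to sign, so it suffices to treat one closure of each genus. We may therefore assume that $Y$ is the source of a move (T).

Choose a loop $v\subset T$ meeting $R$ once. By Step 1, $\mu(v)=\pm\mu(\alpha)$ on $V(Y)$. In $W$, the loop $v$ is parallel to a loop $v_Z\subset Z$. The operator $\mu(v_Z)$ preserves the line $\mathbb Ce$ and squares to zero, so it kills $e$. Hence, for homogeneous $x\in V(Y)$,
$$I(W)(\mu(v)x\otimes e)=\pm I(W)(x\otimes\mu(v_Z)e)=0 .$$
The move is injective, so $\mu(\alpha)=0$ on $V(Y)$. Thus $X_\zeta$ is well defined on every closure.

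**Step 3: naturality.** Moves (D) commute with $\mu$ and $\rho$. For the other two moves, choose any lift $z$ of $\zeta$.

For (H), push $z$ off the attaching circle. For (T), add a multiple of $\eta\in\ker\rho$ to make $z\cdot T=0$, and then represent $z$ by a cycle missing $T$.

In both cases the product part of $W$ carries $z$ to a cycle $z'\subset Y'$ that agrees with $z$ inside $M$. So $z'$ also lifts $\zeta$. By (1), the move intertwines $X_\zeta$ up to the sign $\epsilon_W$. Composing the moves proves the theorem. ∎

The parity operator $x\mapsto(-1)^{|x|}x$ conjugates every $X_\zeta$ to $-X_\zeta$. So an overall sign does not change the isomorphism class of the module, and from now on we may use any closure.

## 4. Spheres: proof of Theorem 3(a)

We use the standard formula for surgery on a loop. A version of it also underlies the model computation in [Y].

**(F3)** ([DLVW, Proposition 6.5]; compare [D, Theorem 7.16].) Let $W$ be a cobordism between admissible pairs, with bundle dual to a surface that misses a loop $\delta$. Let $W_\delta$ be the result of surgery on $\delta$, with bundle dual to the same surface. Then $I(W;\delta)=\kappa\, I(W_\delta)$, where $\kappa\ne0$ depends only on orientations and normalizations.

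Perform surgery on the sphere $\Sigma\times\{\frac12\}$ in $Y\times[0,1]$:
$$W=\bigl((Y\times[0,1])\setminus(\Sigma\times \operatorname{int}D^2)\bigr)\cup(D^3\times S^1).$$
Surgery on $\delta=\{0\}\times S^1$ gives back $Y\times[0,1]$. Both surgeries miss $R\times[0,1]$ and $(\alpha\cup\eta)\times[0,1]$. So $H=I(W)$ preserves $V(Y)$, and $I(W;\delta)=\kappa\cdot\mathrm{id}$ by (F3).

Let $z$ be a cycle that lifts $\zeta$ and is transverse to $\Sigma$. The cylinder $z\times[0,1]$ meets $\Sigma\times D^2$ in one disc for each point of $z\cap\Sigma$. Deleting these discs shows, for a suitable orientation of $\delta$, that
$$[z\times\{1\}]-[z\times\{0\}]=(\zeta\cdot\Sigma)\,[\delta]\quad\text{in }H_1(W).$$
Applying $I(W;\,\cdot\,)$ gives
$$X_\zeta H-\epsilon_W HX_\zeta=\kappa\,(\zeta\cdot\Sigma)\,\mathrm{id}.\tag{2}$$
If $\zeta\cdot\Sigma\neq0$ and $X_\zeta x=0$, then (2) puts $x$ in the image of $X_\zeta$. So $\zeta$ acts freely. ∎

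Clifford relations resembling (2) are familiar in Heegaard Floer theory; see for example [BLS].

## 5. Surface decompositions: proof of Theorem 2(a)

A decomposing surface $S$ is *nice* if it has no closed components and, in each component of $R(\gamma)$, the closed curves of $\partial S$ are parallel, coherently oriented and boundary-coherent in the sense of [J]. We use one topological fact.

**(F4)** ([J, Lemma 4.5 and its proof].) A finger move of $\partial S$ across $\gamma$, through a tangency at which their orientations agree, does not change the decomposed manifold $(M',\gamma')$. A nice surface can be isotoped, without changing $(M',\gamma')$, so that each boundary circle meets both $R_+(\gamma)$ and $R_-(\gamma)$.

The next lemma is essentially the construction of [KM, Lemma 6.10], with a pairing of boundary points as in [L1]. We include the proof to show that both auxiliary surfaces can be taken connected.

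**Lemma.** *There is a closure $(Y,R,\alpha,\eta)$ of $M$ and a closed oriented surface $\bar S\subset Y$, without sphere components, with the following property. If $R'$ is the oriented double-curve sum of $R$ and $\bar S$, then $(Y,R',\alpha,\eta)$ is a closure of $M'$, embedded up to isotopy by $M'\subset M\subset Y$.*

*Proof.* By (F4), assume that each circle of $\partial S$ crosses $\gamma$, at points $x_1,\dots,x_{2k}$ in cyclic order. A finger move as in (F4) is available beside any crossing, so we can make $k$ odd on each circle. The crossing signs alternate, so $x_i$ and $x_{i+k}$ have opposite signs.

Choose $F$ to contain disjoint arcs joining each $x_i$ to $x_{i+k}$. By adding handles, arrange that the surface $F^\circ$ obtained by cutting along these arcs is connected and has genus at least two. Then
$$S_1=S\cup(\text{arcs}\times J)$$
is an oriented surface in $P$. Write $C_\pm=\partial S_1\cap\bar R_\pm$.

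The shift $x_i\mapsto x_{i+1}$ preserves the pairing, and exchanges the arcs of $\partial S$ in $R_+(\gamma)$ with those in $R_-(\gamma)$. So $C_+$ and $C_-$ have equally many components. Each complement $\bar R_\pm\setminus C_\pm$ is connected, because every piece of $R_\pm(\gamma)\setminus\partial S$ abuts $F^\circ$.

We can therefore glue $\bar R_+$ to $\bar R_-$ by a diffeomorphism that takes $C_+$ to $-C_-$ and fixes a point $p\in F^\circ$. This produces $Y$ and closes $S_1$ up to $\bar S$. Each component of $S_1$ has at least two boundary circles, hence $\chi\le0$. So $\bar S$ has no sphere components. Take $\alpha=\{p\}\times S^1$, and take $\eta$ to be a nonseparating curve in $F^\circ$.

It remains to cut $Y$ along $R'$. Cutting along $R\cup\bar S$ gives $M'\cup(F^\circ\times J)$, where the product is attached along the parts of $\gamma'$ inherited from $\gamma$. After adding a collar to $M'$, this is $M'\cup(G\times J)$, where $G$ is the union of $F^\circ$ and a collar of $\gamma'$. Every component of $\gamma'$ contains part of $\gamma$, since every circle of $\partial S$ crosses $\gamma$. So $G$ is connected.

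Four corners meet along each circle of $R\cap\bar S$. At two of them a positive face meets a negative face, and these are the sutures of $M'\cup(G\times J)$. The oriented smoothing joins these two corners by $(\text{annulus})\times J$ and rounds the other two.

Thus $Y$ cut along $R'$ is a preclosure of $M'$, with connected auxiliary surface $G\cup\text{annuli}$. The curves $\alpha$ and $\eta$ are untouched and serve for this closure too. ∎

We also need the adjunction bound.

**(F5)** ([KM, Proposition 7.5].) For a closed connected oriented surface $B$ of positive genus in a closure, the eigenvalues of $\mu(B)$ on $V(Y)$ are integers of absolute value at most $-\chi(B)$.

Let $V$ and $V'$ be the subspaces of $I_*(Y)_{\alpha+\eta}$ belonging to the two closures in the Lemma. We have
$$\mu(R')=\mu(R)+\mu(\bar S),\qquad \chi(R')=\chi(R)+\chi(\bar S).$$
On $V'$, the only eigenvalue of $\mu(R')$ is $-\chi(R')$. By (F5), the eigenvalues of the commuting operators $\mu(R)$ and $\mu(\bar S)$ on $V'$ are at most $-\chi(R)$ and $-\chi(\bar S)$. So both bounds are equalities.

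Hence $V'$ is exactly the generalized $(-\chi(\bar S))$-eigenspace of $\mu(\bar S)$ in $V$. The other generalized eigenspaces form a complement, and every $\mu(z)$ preserves this splitting.

The map $H_1(Y)\to H_1(M',\partial M')$ is $\iota_*\rho$. By Theorem 1, if $z$ lifts $\zeta$, then the single operator $\mu(z)$ is $X_\zeta$ on $V$ and $X_{\iota_*\zeta}$ on $V'$. ∎

## 6. Split links: proof of Theorem 3(b) and (c)

Part (b) is the hierarchy argument of [W] and [Y]. A taut balanced sutured manifold can be reduced to a product by nice decompositions of balanced sutured manifolds ([G]; [J, Theorem 8.2]). A product has $SHI\cong\mathbb C$ [KM, Proposition 7.8].

By Theorem 2(a), $SHI(M,\gamma)$ therefore has a one-dimensional module summand. A nonzero vector in that summand lies in $\ker X_\zeta$ but not in $\operatorname{im}X_\zeta$. This proves (b).

For (c), the generator is an arc joining the two boundary tori. If $L$ is split, this arc has intersection number $\pm1$ with a splitting sphere, and (a) applies.

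If $L$ is not split, its exterior is irreducible. The surfaces $R_\pm(\gamma)$ consist of meridional annuli. These have Thurston norm zero, and they are incompressible because meridians have infinite order in homology. So the exterior is taut, and (b) applies. ∎

## 7. Sums: proof of Theorem 2(b)

Here we use excision.

**(F6)** ([KM, Theorem 7.7].) Cut two closures $Y_1,Y_2$ of equal genus along their distinguished surfaces and reglue crosswise. The result is a manifold $Y$ containing two homologous surfaces $R,R_0$. The excision cobordism, which is a product over the two preclosures, induces an isomorphism $V(Y_1)\otimes V(Y_2)\to I_*(Y|R)$ for the reglued bundle.

**Disjoint unions.** Let $P$ be a preclosure of $M_1\sqcup M_2$ with $g(F)\ge2$. Push $R_+(\gamma_1)$ and $R_-(\gamma_2)$ into $M_1$ and $M_2$, with boundaries on the sutures, and join them by $F\times\{0\}$. The resulting closed surface $R_0$ cuts $P$ into preclosures $P_1$ of $M_1$ and $P_2$ of $M_2$. Their auxiliary surfaces are $F\cup R_-(\gamma_2)$ and $F\cup R_+(\gamma_1)$.

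Close up $P_i$ to $Y_i$, with both curves $\alpha_i$ vertical over the same point of $F$. Choose $\eta_1,\eta_2\subset F$ meeting once, so that $\eta_1+\eta_2$ is homologous to a nonseparating curve $\eta$. In (F6), identify the distinguished surfaces through $R_0$. Then $Y$ is a closure of $M_1\sqcup M_2$ with bundle dual to $\alpha+\eta$.

Each $\zeta_i\in H_1(M_i,\partial M_i)$ has a lift $z_i$ inside $P_i$: adjust any lift by a multiple of $\alpha_i$. In $Y$, the cycle $z_1+z_2$ lifts $\zeta_1+\zeta_2$. By (1), the excision isomorphism intertwines $X_{\zeta_1+\zeta_2}$, up to an overall sign, with
$$a\otimes b\longmapsto X_{\zeta_1}a\otimes b+(-1)^{|a|}\,a\otimes X_{\zeta_2}b .$$
This proves the first formula.

**Connected sums.** Suppose $M^+$ is obtained from $M$ by attaching a product 1-handle, $(\text{band})\times J$, along the sutures. A closure of $M^+$ with auxiliary surface $F$ is a closure of $M$ with auxiliary surface $F\cup\text{band}$. Restriction $H^2(M^+)\to H^2(M)$ is an isomorphism, so Theorem 1 identifies the two modules.

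As in [L2, Lemma 4.9], $M_1\#M_2$ is obtained from $M_1\sqcup M_2\sqcup S^3(2)$ by two product 1-handles, joining the two boundary spheres to $M_1$ and $M_2$. Likewise, $M_1\#Y_0$ is obtained from $M_1\sqcup Y_0(1)$ by one. This gives the other two formulas.

Finally, $SHI(S^3(2))\cong I^\sharp(S^1\times S^2)$ has dimension two [S]. The component of $\zeta$ in $H_1(S^3(2),\partial)\cong\mathbb Z$ is its intersection number with the summing sphere. If this number is zero, that component acts by zero. Otherwise it acts freely by Theorem 3(a), and the factor is free of rank one. ∎
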